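\documentclass[10pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\varepsilon}

\title{An elementary proof of classification and nondegeneracy\\
for the $SU(n+1)$ Toda system with a singular source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin, Wei and Ye found all solutions of
\[
\Delta u_i+\sum_{j=1}^n a_{ij}e^{u_j}=4\pi\gamma_i\delta_0\ \text{ in }\R^2,
\qquad \int_{\R^2}e^{u_i}dx<\infty,\qquad 1\le i\le n,
\]
for the Cartan matrix $(a_{ij})$ of $SU(n+1)$ and arbitrary $\gamma_i>-1$.
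We give a short, self-contained proof of (i) their classification,
(ii) the quantization of the masses and (iii) the nondegeneracy of the
linearized system. The classification needs only one a priori estimate,
a polynomial bound for a single function, and this bound is an application
of the mean value inequality. Small-mass estimates, a priori bounds on
derivatives and value distribution theory are not used.
\end{abstract}

\section{Introduction}

The subject of this paper is the $SU(n+1)$ Toda system with a source at the origin,
\begin{equation}\label{toda}
\Delta u_i+\sum_{j=1}^n a_{ij}e^{u_j}=4\pi\gamma_i\delta_0\ \text{ in }\R^2,
\qquad \int_{\R^2}e^{u_i}dx<\infty,\qquad 1\le i\le n.
\end{equation}
Here $\gamma_i>-1$, and $a_{ii}=2$, $a_{ij}=-1$ if $|i-j|=1$, $a_{ij}=0$
otherwise. Solutions are smooth in $\C^*=\C\setminus\{0\}$ and satisfy
\eqref{toda} as distributions; for weak solutions see Remark \ref{weak}.

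The system appears in nonabelian Chern--Simons theory and in the geometry of
holomorphic curves in $\mathbb{CP}^n$, and its solutions are the limit
profiles in the blow-up analysis of Toda systems on surfaces. When $n=1$ it
is the Liouville equation, whose solutions were determined by Chen--Li
\cite{CL}, Chou--Wan \cite{CW} and Prajapat--Tarantello \cite{PT}. Jost and
Wang \cite{JW} treated all $n$ with $\gamma=0$, and the general case was
settled by Lin, Wei and Ye \cite{LWY}. Our aim is a simpler proof of their
results.

\medskip
We first fix the notation. Let $(a^{ij})$ be the inverse of $(a_{ij})$; its
first row is $a^{1j}=\frac{n+1-j}{n+1}$. Put
\[
U_i=\sum_{j=1}^n a^{ij}u_j,\quad \alpha_i=\sum_{j=1}^n a^{ij}\gamma_j,\quad
\mu_i=1+\gamma_i,\quad s_0=0,\quad s_i=\mu_1+\cdots+\mu_i .
\]
All powers of $z$ are formed with the same branch of $\log z$. The main
theorem is the following \cite[Theorems 1.1 and 5.1]{LWY}.

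\begin{theorem}\label{main}
For every solution $u$ of \eqref{toda},
\begin{equation}\label{formula}
e^{-U_1}=|z|^{-2\alpha_1}\Big(\lambda_0+\sum_{i=1}^n\lambda_i|P_i(z)|^2\Big),
\qquad P_i(z)=z^{s_i}+\sum_{j=0}^{i-1}c_{ij}z^{s_j},
\end{equation}
with parameters $\lambda_i>0$ and $c_{ij}\in\C$ such that
\begin{equation}\label{constraint}
\lambda_0\cdots\lambda_n=2^{-n(n+1)}\prod_{0\le j<i\le n}(s_i-s_j)^{-2},
\qquad c_{ij}=0\ \text{ if } s_i-s_j\notin\N .
\end{equation}
Conversely, all such parameters occur, and \eqref{formula} puts them in
one-to-one correspondence with the solutions of \eqref{toda}.
\end{theorem}

The equations determine $U_2,\dots,U_n$ successively from $U_1$, so we obtain
at once:

\begin{corollary}
If none of the numbers $s_i-s_j$, $j<i$, is an integer, then all solutions
of \eqref{toda} are radial.
\end{corollary}

By Theorem \ref{main}, the solutions form a manifold of real dimension
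\[
N(\gamma)=n+2\,\#\{(i,j):\ 0\le j<i\le n,\ s_i-s_j\in\N\}.
\]
Our method also gives the second theorem of Lin, Wei and Ye
\cite[Theorem 1.3]{LWY}.

\begin{theorem}\label{second}
Let $u$ solve \eqref{toda}.
\begin{itemize}
\item[(i)] Quantization: for each $i$,
$u_i=-(4+2\gamma_{n+1-i})\log|z|+O(1)$ near infinity, and
\[
\sum_{j=1}^n a_{ij}\int_{\R^2}e^{u_j}dx=4\pi(2+\gamma_i+\gamma_{n+1-i}).
\]
\item[(ii)] Nondegeneracy: the bounded real solutions of
\begin{equation}\label{lin}
\Delta\phi_i+\sum_{j=1}^n a_{ij}e^{u_j}\phi_j=0\ \text{ in }\R^2,
\qquad 1\le i\le n,
\end{equation}
form a space of dimension $N(\gamma)$, namely the tangent space at $u$ to
the manifold of solutions.
\end{itemize}
\end{theorem}

It is classical that $e^{-U_1}$ is locally the squared norm of a holomorphic
map into $\C^{n+1}$. The difficulty in Theorem \ref{main} is to control this
map at $0$ and $\infty$ knowing only that the masses are finite. Earlier
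proofs do this in one of two ways.

In \cite{LWY}, the Brezis--Merle argument \cite{BM}, an integral
representation and elliptic estimates give the behavior of the derivatives of
all the $U_i$ at both points. This identifies $n$ holomorphic invariants,
which are the coefficients of an ODE for $e^{-U_1}$. The method of invariants
was made more transparent, and extended to other Lie algebras, by Nie \cite{N}
and Karmakar--Lin--Nie--Wei \cite{KLNW}.

The other way is value distribution theory. It was used by Eremenko \cite{E}
for $\gamma=0$, and on $\C^*$ in Mu's thesis \cite{Mu}, which we know through
the account in \cite{LMN}. The recent proof of Li, Mu, Nie, Shi, Wei and Xu
\cite{LMN} counts the intersections of a projective curve with hyperplanes in
order to extend it across the punctures, and then uses the Drinfeld--Sokolov
normal form. It covers all simple Lie algebras, which we do not attempt.

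Our observation is that both can be replaced by a few lines, Lemma
\ref{growth}. The function $-U_1$ is subharmonic in $\C^*$. Since $a^{1j}>0$
and $x\le e^x$, it is also bounded below by minus an integrable function.
The mean value inequality therefore bounds it from above by its circular
means, and these grow at most logarithmically. Thus the holomorphic map
itself has polynomial growth, so its components are finite sums of powers of
$z$. Its Wronskian is constant, and this leaves room for only $n+1$ powers.
No information at the origin is needed: the exponents and the masses are read
from the resulting formula.

We have not seen Lemma \ref{growth} used for this problem. The algebraic
tools are known, and we include their short proofs. The determinants of
Lemma \ref{det} and their Cauchy--Binet expansion are used in
\cite[Section 5]{LWY}. For the factorized operator of Lemma \ref{miura}, see
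\cite{BFO,EGR,LNW}. The monodromy is diagonalized as in \cite{MSSX,LMN}.
Lemma \ref{wronski} is a version, for real exponents, of the Pl\"ucker count
of ramification points; compare \cite{BD} for the leading term of a
Wronskian. The idea of proving nondegeneracy by linearizing the invariants
is taken from \cite{LWY}; here all of them are handled in one step.

\medskip
Section 2 contains the growth estimate and Section 3 the algebraic
identities. Theorem \ref{main} is proved in Section 4 and Theorem
\ref{second} in Section 5. The appendix writes out the case $n=2$.

\section{A growth estimate for solutions of the Toda system}

We work in the variable $w=t+\ii\theta$, where $z=e^w$, and write $\p=\p_w$,
$\pb=\p_{\bar w}$, so that $4\p\pb=\p_t^2+\p_\theta^2$. \emph{Periodic} means
invariant under $w\mapsto w+2\pi\ii$, and $\Sigma$ is the strip
$0\le\theta\le2\pi$. Set $F_0=F_{n+1}=0$ and, for $1\le k\le n$,
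\begin{equation}\label{F}
F_k(w)=-U_k(e^w)-k(n+1-k)(t-\log2),\qquad \rho_k=e^{F_{k-1}-2F_k+F_{k+1}}.
\end{equation}
The second difference of $k(n+1-k)$ is $-2$, so $4\rho_k=|z|^2e^{u_k}$. In
$\C^*$ the system reads $-\Delta U_k=e^{u_k}$. Hence its solutions in $\C^*$
with finite masses correspond exactly to the smooth, real, periodic solutions of
\begin{equation}\label{cyl}
\p\pb F_k=\rho_k\ \text{ in }\C,\qquad 1\le k\le n,
\end{equation}
for which $\rho=\rho_1+\cdots+\rho_n$ is integrable over $\Sigma$.

\begin{lemma}\label{growth}
Every such solution satisfies $F_1\le C(1+|t|)$ for some constant $C$.
\end{lemma}

\begin{proof}
We have $\log\rho_j=-\sum_k a_{jk}F_k$ and $0<a^{1j}<1$. Therefore
\[
-F_1=\sum_j a^{1j}\log\rho_j\le\sum_j a^{1j}\rho_j\le\rho ,
\]
that is, $F_1+\rho\ge0$. The function
$h(t)=\int_0^{2\pi}F_1\,d\theta$ has the integrable second derivative
$4\int_0^{2\pi}\rho_1\,d\theta$, so $h(t)=O(1+|t|)$. Now $F_1$ is
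subharmonic, and the unit disc $B_1(w)$ lies in the rectangle
$[t-1,t+1]\times[\theta-\pi,\theta+\pi]$. Hence
\[
\pi F_1(w)\le\int_{B_1(w)}(F_1+\rho)\le\int_{t-1}^{t+1}h+\int_\Sigma\rho
=O(1+|t|).\qedhere
\]
\end{proof}

\section{Determinants and invariants}

For a smooth function $f$ on $\C$ let
\[
G(f)=(\p^p\pb^qf)_{0\le p,q\le n},\qquad
D_k(f)=\det(\p^p\pb^qf)_{0\le p,q<k},\qquad D_0(f)=1.
\]
The matrix $G(f)$ is Hermitian when $f$ is real.

\begin{lemma}\label{det}
Let $F_0,\dots,F_{n+1}$ be smooth and real, with $F_0=F_{n+1}=0$, and let
$f=e^{F_1}$. Then \eqref{cyl} holds if and only if $e^{F_k}=D_k(f)$ for
$0\le k\le n+1$.
\end{lemma}

\begin{proof}
When $\p$ is applied to $D_k$ row by row, only the last row contributes, and
the same is true for $\pb$ and the columns. So $D_k$, $\p D_k$, $\pb D_k$,
$\p\pb D_k$ are the four minors of $(\p^p\pb^qf)_{0\le p,q\le k}$ that omit
one of the last two rows and one of the last two columns. The
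Desnanot--Jacobi identity for these minors is
\[
D_k\,\p\pb D_k-\p D_k\,\pb D_k=D_{k-1}D_{k+1}.
\]
If $D_{k-1}=e^{F_{k-1}}$ and $D_k=e^{F_k}$, it says that
$\p\pb F_k=e^{F_{k-1}-2F_k}D_{k+1}$. The $k$-th equation in \eqref{cyl} is
then equivalent to $D_{k+1}=e^{F_{k+1}}$, and the lemma follows by induction.
\end{proof}

Given a solution of \eqref{cyl}, put $v_k=\p(F_k-F_{k-1})$ and
\begin{equation}\label{L}
L=(\p-v_{n+1})\cdots(\p-v_2)(\p-v_1).
\end{equation}
The factor $\p-v_1$ annihilates $f=e^{F_1}$, so $Lf=0$.

\begin{lemma}\label{miura}
The coefficients of $L$ are entire functions.
\end{lemma}

\begin{proof}
With $\rho_0=\rho_{n+1}=0$, \eqref{cyl} and the definition of $\rho_k$ give
\begin{equation}\label{rel}
\pb v_k=\rho_k-\rho_{k-1}\quad(1\le k\le n+1),\qquad
\p\rho_k=(v_{k+1}-v_k)\rho_k\quad(1\le k\le n).
\end{equation}
The second relation means that $(\p-v_{k+1})\circ\rho_k=\rho_k(\p-v_k)$. Let
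$L_0=1$ and $L_k=(\p-v_k)L_{k-1}$. We claim that
$[\pb,L_k]=-\rho_kL_{k-1}$. This is clear for $k=1$, and if it holds for some
$k\le n$, then
\[
[\pb,L_{k+1}]=-(\rho_{k+1}-\rho_k)L_k-(\p-v_{k+1})\circ\rho_kL_{k-1}
=-\rho_{k+1}L_k .
\]
Since $\rho_{n+1}=0$, we get $[\pb,L]=0$, which is the assertion.
\end{proof}

Consequently the entire solutions of $Ly=0$ form a space $E$ of dimension
$n+1$. For a basis $y_0,\dots,y_n$ of $E$, the Wronski matrix
$Y=(\p^py_j)_{0\le p,j\le n}$ is invertible at every point.

\begin{lemma}\label{herm}
If $g$ is smooth and real and $Lg=0$, then $G(g)=YMY^*$ for a constant
Hermitian matrix $M=(m_{ij})$. In particular $g=\sum m_{ij}y_i\overline{y_j}$.
\end{lemma}

\begin{proof}
Let $B$ be the companion matrix of $L$, so that $\p Y=BY$. As
$L\pb^qg=\pb^qLg=0$, we also have $\p G(g)=BG(g)$. Since $\p Y^*=0$, the
matrix $M=Y^{-1}G(g)(Y^*)^{-1}$ satisfies $\p M=0$. It is Hermitian, so
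$\pb M=0$ too.
\end{proof}

\section{Classification of solutions with one singular source}

We prove Theorem \ref{main} in three steps. In the first two, $u$ is a
solution of \eqref{toda}, $F$ is given by \eqref{F}, and $f=e^{F_1}$. An
\emph{exponential sum} is a finite linear combination of functions $e^{bw}$
with real exponents $b$.

\subsection{Step 1}
We show that $E$ consists of exponential sums, and that its bases have
constant Wronskian.

By Lemma \ref{det}, the leading principal minors of $G(f)$ are positive and
$\det G(f)=1$. So the matrix $M$ of Lemma \ref{herm}, for $g=f$, is positive
definite. Replacing $Y$ by $YM^{1/2}$, we obtain
\begin{equation}\label{squares}
G(f)=YY^*,\qquad f=|y_0|^2+\cdots+|y_n|^2 .
\end{equation}
The entire function $\det Y$ has modulus one, hence is constant.

The coefficients of $L$ are periodic, so $Y(w+2\pi\ii)=Y(w)T$ for a constant
matrix $T$. Since $YY^*=G(f)$ is periodic, $T$ is unitary. After a unitary
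change of basis, which preserves \eqref{squares}, $T$ is diagonal with
entries $e^{2\pi\ii\tau_j}$, $\tau_j\in\R$. Then $e^{-\tau_jw}y_j(w)$ is a
holomorphic function of $z\in\C^*$. As $|y_j|^2\le e^{F_1}$, Lemma
\ref{growth} bounds it by $C(|z|+|z|^{-1})^K$ for some $C$ and $K$. Thus it
is a Laurent polynomial in $z$, and $y_j$ is an exponential sum.

\subsection{Step 2}
We show that $E$ is spanned by pure exponentials. Write
$V(b)=\prod_{j<i}(b_i-b_j)$ for the Vandermonde determinant, so that the
Wronskian of $e^{b_0w},\dots,e^{b_nw}$ is
\begin{equation}\label{vdm}
V(b)\,e^{(b_0+\cdots+b_n)w}.
\end{equation}

\begin{lemma}\label{wronski}
If $n+1$ exponential sums have a nonzero constant Wronskian, then their span
has a basis $e^{b_0w},\dots,e^{b_nw}$ with
\begin{equation}\label{b}
b_0<b_1<\cdots<b_n,\qquad b_0+\cdots+b_n=0 .
\end{equation}
\end{lemma}

\begin{proof}
Gaussian elimination gives a basis $\xi_0,\dots,\xi_n$ with lowest exponents
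$b_0<\cdots<b_n$, and a basis $\eta_0,\dots,\eta_n$ with highest exponents
$d_0<\cdots<d_n$. By \eqref{vdm} and multilinearity, the Wronskian of the
first basis has lowest exponent $\sum b_j$, and that of the second has
highest exponent $\sum d_j$. Both Wronskians are constant, so
$\sum b_j=\sum d_j=0$.

The spans of $\xi_j,\dots,\xi_n$ and of $\eta_0,\dots,\eta_j$ have dimensions
adding up to $n+2$, so they share a nonzero element. All its exponents are at
least $b_j$ and at most $d_j$. Hence $b_j\le d_j$ for every $j$. The sums
being equal, $b_j=d_j$, and this element is a multiple of $e^{b_jw}$.
\end{proof}

For any $b$ satisfying \eqref{b} and any Hermitian matrix $M$, define
\[
f_M=\sum_{i,j=0}^n m_{ij}\,e^{b_iw+b_j\bar w}.
\]
Then $G(f_M)=Y_bMY_b^*$, where $Y_b$ is the Wronski matrix of the
$e^{b_jw}$. So $f_M$ determines $M$, and $D_{n+1}(f_M)=V(b)^2\det M$. The
shift $w\mapsto w+2\pi\ii$ multiplies $m_{ij}$ by $e^{2\pi\ii(b_i-b_j)}$.
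Hence $f_M$ is periodic exactly when $M$ lies in the real vector space
\[
\mathcal H_b=\{M=M^*:\ m_{ij}=0\text{ whenever }b_i-b_j\notin\Z\}.
\]
Combining this with \eqref{squares} and Lemma \ref{wronski}, we conclude that
$f=f_M$ for some $b$ as in \eqref{b} and some $M$ in
\[
\mathcal M_b=\{M\in\mathcal H_b:\ M\text{ positive definite},\
\det M=V(b)^{-2}\}.
\]

\subsection{Step 3}
Conversely, let $b$ satisfy \eqref{b} and let $M\in\mathcal M_b$. We show that
$F_k=\log D_k(f_M)$ defines, through \eqref{F}, a solution of \eqref{toda}
whose sources are $\gamma_k=b_k-b_{k-1}-1$.

The matrix $G(f_M)$ is positive definite with determinant one. By Lemma
\ref{det}, $F$ is a periodic solution of \eqref{cyl}, and the only one with
$e^{F_1}=f_M$. The Cauchy--Binet formula gives
\begin{equation}\label{CB}
D_k(f_M)=\sum_{|I|=|J|=k}V_IV_J\det(M_{IJ})\,e^{b_Iw+b_J\bar w}.
\end{equation}
Here $I,J\subset\{0,\dots,n\}$, $M_{IJ}$ is the submatrix with rows $I$ and
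columns $J$, $b_I=\sum_{i\in I}b_i$, and $V_I>0$ is the Vandermonde
determinant of $(b_i)_{i\in I}$. The smallest and largest values of $b_I$ are
\[
\sigma_k^-=b_0+\cdots+b_{k-1},\qquad \sigma_k^+=b_{n+1-k}+\cdots+b_n .
\]
Each is attained by just one set $I$, and $\det M_{II}>0$. So a single term
dominates \eqref{CB} at each end, and there are constants $\kappa_k^\pm$ with
\begin{equation}\label{asym}
F_k-2\sigma_k^\pm t-\kappa_k^\pm\to0\quad\text{as }t\to\pm\infty,
\text{ with all derivatives, uniformly in }\theta .
\end{equation}
Taking second differences in $k$, we get, in the same sense,
\begin{equation}\label{rho}
\log\rho_k=\begin{cases}
\ \ \,2(b_k-b_{k-1})\,t+\text{const}+o(1), & t\to-\infty,\\
-2(b_{n+1-k}-b_{n-k})\,t+\text{const}+o(1), & t\to+\infty.
\end{cases}
\end{equation}
Thus the masses are finite. Since $u_k=\log(4\rho_k)-2t$, the numbers
$\gamma_k=b_k-b_{k-1}-1$ satisfy $u_k=2\gamma_k\log r+O(1)$ and
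$r\p_ru_k\to2\gamma_k$ as $r=|z|\to0$. By Green's formula, $u$ solves
\eqref{toda} with these sources.

\begin{proof}[Proof of Theorem \ref{main}]
A solution determines its sources. So, by Step 3, the exponents found in Step
2 satisfy $b_k-b_{k-1}=\mu_k$. Their sum is zero and
$\frac1{n+1}\sum_ks_k=\sum_ja^{1j}\mu_j=\alpha_1+\frac n2$, whence
\[
b_k=s_k-\alpha_1-\frac n2,\qquad 0\le k\le n.
\]
For this $b$, the three steps give a bijection between $\mathcal M_b$ and the
solutions of \eqref{toda}, under which
\[
e^{-U_1}=2^{-n}|z|^nf_M
=|z|^{-2\alpha_1}\sum_{i,j=0}^n2^{-n}m_{ij}\,z^{s_i}\overline{z^{s_j}} .
\]
It remains to complete squares. A positive definite $M$ has a unique
Cholesky factorization
\[
2^{-n}M=c^{\mathsf T}\operatorname{diag}(\lambda_0,\dots,\lambda_n)\,\bar c ,
\]
where $\lambda_i>0$ and $c=(c_{ij})$ is lower triangular with $c_{ii}=1$.
This gives \eqref{formula}. The condition $\det M=V(b)^{-2}$ is the first
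part of \eqref{constraint}. The condition $M\in\mathcal H_b$ says that $M$ is
block diagonal when the indices are grouped by the class of $s_i$ modulo
$\Z$. Factoring block by block, we see that it holds if and only if $c$ is
block diagonal, which is the second part of \eqref{constraint}.
\end{proof}

\begin{remark}\label{weak}
\rm Steps 1 and 2 use the equations only in $\C^*$. So the proof is unchanged
if the source is prescribed by $u_i=2\gamma_i\log|z|+O(1)$.

Solutions which are only in $L^1_{loc}$ are also covered, because they are
smooth in $\C^*$ by a standard local argument \cite{BM}, which we recall. Take
a disc $\Omega\Subset\C^*$ of diameter less than one, so small that
$m=\int_\Omega|\Delta u_i|<2\pi$. There $u_i$ is a harmonic function plus the
logarithmic potential $\psi$ of $\Delta u_i|_\Omega$. If $m>0$, Jensen's
inequality gives
$e^{2|\psi(x)|}\le\frac1m\int_\Omega|x-y|^{-m/\pi}|\Delta u_i(y)|\,dy$, which
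is integrable over $\Omega$. So all $e^{u_i}$ lie in $L^2_{loc}(\C^*)$, and
elliptic regularity applies.
\end{remark}

\section{Quantization and nondegeneracy}

We turn to Theorem \ref{second}. Let $u$ correspond to $M\in\mathcal M_b$, and
let $f=f_M$.

\begin{proof}[Proof of (i)]
The behavior of $u_i=\log(4\rho_i)-2t$ at infinity is the second line of
\eqref{rho}. By \eqref{cyl} and \eqref{rho},
\[
\sum_ja_{ij}\int_{\R^2}e^{u_j}dx=4\sum_ja_{ij}\int_\Sigma\rho_j
=-\int_\Sigma(\p_t^2+\p_\theta^2)\log\rho_i=4\pi(\mu_i+\mu_{n+1-i}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii)]
A bounded solution of \eqref{lin} in $\C^*$ is a solution in $\R^2$. Indeed,
near $0$ the functions $e^{u_j}\phi_j$ lie in some $L^p$, $p>1$, so their
potentials are bounded, and a point is removable for bounded harmonic
functions. Put $\Psi_k(w)=-\sum_ja^{kj}\phi_j(e^w)$ and $\Psi_0=\Psi_{n+1}=0$.
We must then find the space $\mathcal K$ of bounded, real, periodic solutions of
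\begin{equation}\label{lincyl}
\p\pb\Psi_k=\dot\rho_k,\qquad
\dot\rho_k:=\rho_k(\Psi_{k-1}-2\Psi_k+\Psi_{k+1}),\qquad 1\le k\le n .
\end{equation}

Let $\Psi\in\mathcal K$. By \eqref{rho}, the $\rho_k$ tend to zero with all
derivatives as $|t|\to\infty$. By interior elliptic estimates, any sequence
of translates $\Psi(\cdot+w_l)$ with $|\operatorname{Re}w_l|\to\infty$ has a
subsequence converging in $C^\infty_{loc}(\C)$. The limit is bounded and
harmonic, hence constant. Therefore all derivatives of $\Psi$ of positive
order tend to zero as $|t|\to\infty$, uniformly in $\theta$.

Put $\dot v_k=\p(\Psi_k-\Psi_{k-1})$ and $\dot\rho_0=\dot\rho_{n+1}=0$.
Replace $v_k$ by $v_k+\e\dot v_k$ in \eqref{L}, and write the result as
$L+\e\dot L$ modulo $\e^2$. By \eqref{lincyl}, the relations \eqref{rel} hold
modulo $\e^2$ for $v_k+\e\dot v_k$ and $\rho_k+\e\dot\rho_k$. The proof of
Lemma \ref{miura} used nothing else, so the coefficients of $\dot L$ are
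entire. Each of them is a sum of terms $\p^p\dot v_k$ multiplied by
polynomials in the $\p^qv_j$, and the latter are bounded by \eqref{asym}.
Thus these coefficients are periodic entire functions which tend to zero as
$|t|\to\infty$. Hence $\dot L=0$.

The factor $\p-v_1-\e\dot v_1$ annihilates $f+\e f\Psi_1$ modulo $\e^2$, so
$L(f\Psi_1)=-\dot Lf=0$. Recall from Step 2 that $E$ is spanned by the
$e^{b_jw}$. Lemma \ref{herm} and periodicity now give
\[
f\Psi_1=f_H\quad\text{for a unique }H\in\mathcal H_b .
\]
The linear map $\Psi\mapsto H$ is injective, because \eqref{lincyl}
determines $\Psi_{k+1}$ from $\Psi_{k-1}$ and $\Psi_k$. It omits the value
$M$, because $\Psi_1=1$ would force $\Psi_k=k$, contrary to $\Psi_{n+1}=0$.
Hence $\dim\mathcal K\le\dim\mathcal H_b-1=N(\gamma)$.

On the other hand, $\mathcal M_b$ is a smooth hypersurface of $\mathcal H_b$.
Let $H$ be tangent to it at $M$, and differentiate $F_k=\log D_k(f_M)$ in the
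direction $H$. This gives a periodic solution of \eqref{lincyl} with
$f\Psi_1=f_H$. It is bounded, since by \eqref{asym} every exponential in
\eqref{CB} has modulus at most
$e^{2\sigma_k^-t}+e^{2\sigma_k^+t}\le CD_k(f_M)$. These solutions form a space
of dimension $N(\gamma)$, which must be all of $\mathcal K$.
\end{proof}

\section{Appendix: the case of $SU(3)$}

For $n=2$ let $P=\lambda_0+\lambda_1|P_1|^2+\lambda_2|P_2|^2$, with parameters
satisfying \eqref{constraint}. Substituting \eqref{formula} into
$-\Delta U_1=e^{2U_1-U_2}$ gives $e^{-U_2}=4|z|^{-2\alpha_2}Q$, where
\begin{align*}
Q={}&\lambda_0\lambda_1\mu_1^2
+\lambda_0\lambda_2\big|s_2z^{\mu_2}+\mu_1c_{21}\big|^2\\
&+\lambda_1\lambda_2\big|\mu_2z^{s_2}+s_2c_{10}z^{\mu_2}
+\mu_1(c_{10}c_{21}-c_{20})\big|^2 .
\end{align*}
The solutions of \eqref{toda} are therefore
\[
e^{u_1}=\frac{4|z|^{2\gamma_1}Q}{P^2},\qquad
e^{u_2}=\frac{|z|^{2\gamma_2}P}{16\,Q^2}.
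\]

\end{document}
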